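\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}^{\rm SSP}}
\newcommand{\GGSMP}{\mathcal{G}^{\rm SMP}}
\newcommand{\GGSAP}{\mathcal{G}^{\rm SAP}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trans}{^\top}

\begin{document}
\title{Recognising graphs with the strong spectral property}
\author{Claude}
\date{Autonomous unpublished manuscript}
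\subjclass[2020]{05C50, 15A18, 05B35, 68Q17}
\keywords{Symmetric matrix; Inverse eigenvalue problem; Strong spectral property; Strong Arnold property; Existential theory of the reals}
\maketitle

\begin{abstract}
Lin, Oblak and \v{S}migoc asked for which graphs every symmetric matrix with that graph has the strong spectral property. We prove that recognising these graphs is complete for the universal theory of the reals. The same holds for the strong multiplicity property and the strong Arnold property, even for graphs in which each vertex has a bounded number of non-neighbours. Consequently, no system of efficiently checkable forcing rules describes any of the three classes unless ${\rm NP}={\rm coNP}$. We also show, unconditionally, that the answer depends on the field containing the entries of the matrices.
\end{abstract}

\section{Introduction}

For a simple graph $G$ on $n$ vertices, let $\S(G)$ be the set of real symmetric $n\times n$ matrices whose off-diagonal entries are nonzero exactly on the edges of $G$. The \emph{inverse eigenvalue problem of a graph} asks which spectra occur in $\S(G)$; see \cite{HLS}. Much of the recent progress on it comes from strong properties. These are transversality conditions, modelled on the strong Arnold property of Colin de Verdi\`ere \cite{CdV}, under which spectral data can be moved from a graph to its supergraphs \cite{B17,B20}.

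A strong property is a condition on the entries of a matrix, but for some graphs it holds whatever the entries are. Lin, Oblak and \v{S}migoc \cite{LOS} posed the problem of identifying these graphs. We show that the general problem is as hard as deciding whether a system of real polynomial equations has no solution.

\subsection{Strong Properties}

Write $A\circ X$ for the entrywise product and $[A,X]=AX-XA$. Consider the real symmetric matrices $X$ with $A\circ X=I\circ X=0$. A real symmetric matrix $A$ of order $n$ has
\begin{itemize}
\item the \emph{strong spectral property} (SSP) if no such $X\neq0$ satisfies $[A,X]=0$;
\item the \emph{strong multiplicity property} (SMP) if no such $X\ne0$ satisfies $[A,X]=0$ and $\tr(A^iX)=0$ for $i=2,\ldots,n$;
\item the \emph{strong Arnold property} (SAP) if no such $X\neq0$ satisfies $AX=0$.
\end{itemize}
Following \cite{LOS}, let $\GG$, $\GGSMP$ and $\GGSAP$ be the classes of graphs $G$ for which every matrix in $\S(G)$ has the respective property. Then $\GG\subseteq\GGSMP\subseteq\GGSAP$.

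Earlier work approaches these classes from two sides. Membership is proved by \emph{forcing rules}, which show step by step that entries of $X$ vanish. Lin \cite{Lin} gave such rules for the SAP, and \cite{LOS} gave rules for the SSP. Non-membership is proved by \emph{obstructions}, chiefly the barbell partitions introduced in \cite{LOS} and studied further in \cite{ACF}. The trees in $\GG$ are characterised in \cite{LOS}, and the unicyclic graphs of girth three in $\GG$ in \cite{KO}. Among dense graphs, $\GG$ contains every graph that has a dominating vertex and whose complement is a forest \cite[Corollary 5.2]{LOS}. It was observed in \cite{LOS} that the rules given there do not cover all of $\GG$, and it is natural to look for rules and obstructions that together decide every graph.

We prove the following.
\begin{itemize}
\item Membership in each of $\GG$, $\GGSMP$ and $\GGSAP$ is complete for $\forall\R$, the universal theory of the reals, even for graphs whose complement is bipartite and has bounded degree (Theorem~\ref{thm:main}). It is also $\forall\R$-complete for connected graphs with at most $n+n^\varepsilon$ edges (Theorem~\ref{thm:tail}).
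\item No system of efficiently checkable forcing rules is complete unless ${\rm NP}={\rm coNP}$. No system of efficiently checkable obstructions is complete unless ${\rm NP}=\exists\R$ (Corollary~\ref{cor:cert}).
\item Without any hypothesis on complexity classes, rules that remain valid over $\C$ cannot be complete, and neither can obstructions that produce rational matrices (Corollary~\ref{cor:field}).
\end{itemize}

We know of no earlier result on the complexity of these classes. The closest result is that the minimum rank problem is $\exists\R$-complete, due to Grace, Hall, Jensen and Lawrence; see \cite[Problem A20]{SCM}. Our problem is of a different kind. No rank is prescribed, and we must exclude every nonzero $X$ that commutes with $A$, whatever its rank and support. We do this by combining two familiar devices from the minimum rank literature: triangular patterns, as in zero forcing \cite{AIM}, and the duplication of vertices. The source of hardness is the universality of point configurations, which goes back to Mac Lane \cite{Mac} and Mn\"ev \cite{Mnev}.

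Section~\ref{sec:rows} gives a rule that forces whole rows of $X$ to vanish. In Section~\ref{sec:construction} we use it to build graphs whose matrices $X$ we can describe, and in Section~\ref{sec:matroids} we encode matroids in these graphs. Section~\ref{sec:further} contains further consequences.

\subsection{Notation}

The set of neighbours of a vertex $v$ in a graph $H$ is $N_H(v)$, and $H^c$ is the complement of $H$. A \emph{non-neighbour} of $v$ is a neighbour of $v$ in $H^c$. We write $e_v$ for a standard basis vector, $J$ for an all-ones matrix, $\otimes$ for the Kronecker product and $\col X$ for the column space of $X$.

Throughout, $\F$ is a subfield of $\C$, and $\S_\F(G)$ is the set of symmetric matrices over $\F$ with graph $G$. Orthogonality refers to the bilinear form $x\trans y$. A \emph{witness} for $A\in\S_\F(G)$ is a nonzero symmetric matrix $X$ over $\F$ with
\[A\circ X=I\circ X=0\quad\text{and}\quad[A,X]=0.\]
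The column $Xe_v$ of a witness is supported on the non-neighbours of $v$. The conditions on $X$ are linear. Hence, for $\F\subseteq\R$, a matrix in $\S_\F(G)$ has a witness exactly when it lacks the SSP.

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. The class $\forall\R$ consists of their complements. It is known that ${\rm NP}\subseteq\exists\R\subseteq{\rm PSPACE}$; see \cite{SCM}.

\section{Conditions for rows of a witness to vanish}\label{sec:rows}

\begin{definition}
A symmetric matrix $X$ \emph{avoids} a set $T$ of indices if the only vector in $\col X$ with support contained in $T$ is zero.
\end{definition}

Suppose that $X$ is a witness for $A$ and that $Xe_z=0$ for some vertex $z$. Then $XAe_z=AXe_z=0$, so
\begin{equation}\label{eq:orth}
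(Ae_z)\trans x=0\quad\text{for all }x\in\col X.
\end{equation}
Each zero column of $X$ therefore imposes a linear condition on all the other columns. If the non-neighbourhoods of several vertices are nested, these conditions form a triangular system.

\begin{lemma}\label{lem:chain}
Let $X$ be a witness for $A\in\S_\F(G)$. Let $w_1,\ldots,w_m$ and $z_0,\ldots,z_m$ be distinct vertices such that, for each $l$, the non-neighbours of $z_l$ are exactly $w_1,\ldots,w_l$. Then $Xe_{z_l}=0$ for all $l$, and $X$ avoids $\{w_1,\ldots,w_m,w\}$ for every vertex $w$.
\end{lemma}

\begin{proof}
Suppose that $Xe_{z_k}=0$ for all $k<l$. We claim that $X$ avoids $\{w_1,\ldots,w_l\}$. If not, let $x\in\col X$ be nonzero and supported on this set, and let $k+1$ be the largest index with $x_{w_{k+1}}\neq0$. The vector $Ae_{z_k}$ vanishes at $w_1,\ldots,w_k$ and is nonzero at $w_{k+1}$. This contradicts \eqref{eq:orth}, and the claim follows.

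The column $Xe_{z_l}$ is supported on $\{w_1,\ldots,w_l\}$, so it is zero. By induction this holds for all $l$, and $X$ avoids $\{w_1,\ldots,w_m\}$.

Now let $w\notin\{w_1,\ldots,w_m\}$, and let $x\in\col X$ be supported on $\{w_1,\ldots,w_m,w\}$. If $w=z_m$, then $x_w=0$ because row $z_m$ of $X$ is zero. Otherwise $w$ is adjacent to $z_m$, and \eqref{eq:orth} for $z_m$ gives $x_w=0$. In both cases $x=0$.
\end{proof}

\section{Graphs with prescribed witnesses}\label{sec:construction}

Lemma~\ref{lem:chain} lets us choose sets that every witness must avoid. To keep the rest of $A$ from imposing further conditions, we double every vertex.

\begin{definition}\label{def:G}
Let $H$ be a graph and $\T$ a family of subsets of $V(H)$. For each $T\in\T$ fix an ordering $t_1,\ldots,t_m$ of $T$, and list $T\times\{1,2\}$ as
\[(w_1,\ldots,w_{2m})=\big((t_1,1),(t_1,2),\ldots,(t_m,1),(t_m,2)\big).\]
The vertices of the graph $G(H,\T)$ are the elements of $V(H)\times\{1,2\}$ together with, for each $T\in\T$, new vertices $z_{T,0},\ldots,z_{T,2|T|}$, called \emph{probes}. Two distinct vertices are adjacent except in the following cases:
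\begin{itemize}
\item $(u,\alpha)$ and $(v,\beta)$ are not adjacent if $\{u,v\}\in E(H)$;
\item $z_{T,l}$ is not adjacent to the first $l$ vertices in the list of $T\times\{1,2\}$.
\end{itemize}
\end{definition}

\begin{definition}
The pair $(H,\T)$ is \emph{admissible} if $H$ is connected and has at least one edge, and $N_H(v)\setminus\{u\}\in\T$ whenever $u$ and $v$ are adjacent in $H$. A \emph{solution} of $(H,\T)$ over $\F$ is a matrix $Y\in\S_\F(H)$ with zero diagonal that avoids every set in $\T$.
\end{definition}

The next two lemmas pass from witnesses to solutions and back.

\begin{lemma}\label{lem:extract}
Let $(H,\T)$ be admissible and $G=G(H,\T)$. Let $X$ be a nonzero symmetric matrix over $\F$, indexed by $V(G)$, such that
\begin{enumerate}
\item $X$ vanishes on the diagonal and on the edges of $G$;
\item $Xe_z=0$ for every probe $z$;
\item $X$ avoids $(T\times\{1,2\})\cup\{w\}$ for all $T\in\T$ and $w\in V(G)$.
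\end{enumerate}
Then $(H,\T)$ has a solution over $\F$.
\end{lemma}

\begin{proof}
For $v\in V(H)$, let $U_v$ be the space of vectors in $\col X$ that are supported on $N_H(v)\times\{1,2\}$. By (1) and (2), the columns of $X$ indexed by $(v,1)$ and $(v,2)$ lie in $U_v$.

Suppose that $x\in U_v$ vanishes at $(u,\alpha)$ for some $u\in N_H(v)$. Then $x$ is supported on
\[\big((N_H(v)\setminus\{u\})\times\{1,2\}\big)\cup\{(u,3-\alpha)\},\]
so $x=0$ by admissibility and (3). Hence every nonzero vector of $U_v$ has support exactly $N_H(v)\times\{1,2\}$. In particular, $\dim U_v\le1$.

If column $(v,\beta)$ is nonzero, then by symmetry so are the columns $(u,1)$ and $(u,2)$ for all $u\in N_H(v)$. Since $X\neq0$ and $H$ is connected and has an edge, all the columns $(v,\beta)$ are nonzero. So there are scalars $k_v$ with $Xe_{(v,2)}=k_vXe_{(v,1)}$, and the same relations hold between the rows.

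Let $Y$ be the principal submatrix of $X$ on $V(H)\times\{1\}$. Then $Y\in\S_\F(H)$, and $Y$ has zero diagonal. Suppose that $Y\psi$ is supported on some $T\in\T$. The vector $\sum_v\psi_vXe_{(v,1)}$ has the entry $(Y\psi)_u$ at $(u,1)$, the entry $k_u(Y\psi)_u$ at $(u,2)$, and zeros at the probes. It is thus supported on $T\times\{1,2\}$, and it vanishes by (3). Therefore $Y\psi=0$, and $Y$ is a solution.
\end{proof}

\begin{lemma}\label{lem:build}
Let $(H,\T)$ be admissible, and let $Y$ be a solution over $\F$. Put
\[K=\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\quad\text{and}\quad X=(Y\otimes K)\oplus0,\]
where the zero block is indexed by the probes. Then $X$ is a witness for a matrix $A\in\S_\F(G(H,\T))$ with $AX=0$. If $\F\subseteq\R$ and $H$ is bipartite, then $A$ can be chosen positive semidefinite.
\end{lemma}

\begin{proof}
A vector $c$ indexed by $V(H)\times\{1,2\}$ lies in $\ker(Y\otimes K)$ if and only if the vector with entries $c_{(v,1)}-c_{(v,2)}$ lies in $\ker Y$. For each probe $z=z_{T,l}$ we find such a vector $c_z$ whose zero entries are exactly those at $w_1,\ldots,w_l$, in the notation of Definition~\ref{def:G}.

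If $l$ is even, let $c_z$ be $0$ at $w_1,\ldots,w_l$ and $1$ elsewhere.

Let $l=2i+1$. The restriction map $\ker Y\to\F^T$ is onto. Otherwise some nonzero vector supported on $T$ would be orthogonal to $\ker Y$, and would therefore lie in $\col Y$. So there is $\varphi\in\ker Y$ that vanishes at $t_1,\ldots,t_i$ and equals $1$ at $t_{i+1}$. Put $\gamma_v=0$ for $v\in\{t_1,\ldots,t_{i+1}\}$, and choose $\gamma_v\in\F\setminus\{0,\varphi_v\}$ for every other $v$. Let $c_z$ have the entry $\gamma_v$ at $(v,1)$ and the entry $\gamma_v-\varphi_v$ at $(v,2)$. This vector is as required.

Let $C$ be the matrix with columns $c_z$, and let $B$ be $J$ minus the adjacency matrix of $H$. Then
\[A=\begin{bmatrix}B\otimes J_2&C\\C\trans&J\end{bmatrix}\]
lies in $\S_\F(G(H,\T))$. Since $J_2K=0$ and $C\trans(Y\otimes K)=0$, we have $AX=0$, and hence $XA=0$. Also $X\ne0$ and $A\circ X=I\circ X=0$.

Finally, suppose that $\F\subseteq\R$ and that $H$ has a bipartition $L\cup R$. Let $\Pi$ be the orthogonal projection onto $\ker X$; its entries lie in $\F$. It is block diagonal with respect to $L\times\{1,2\}$, $R\times\{1,2\}$ and the set of probes, and each of these sets is a clique of $G(H,\T)$. Moreover $A=\Pi A\Pi$. So for all large integers $s$ the matrix $A+s\Pi$ has the same graph as $A$, is positive semidefinite, and annihilates $X$.
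\end{proof}

\begin{theorem}\label{thm:equiv}
Let $(H,\T)$ be admissible and $G=G(H,\T)$. The following are equivalent:
\begin{enumerate}
\item $(H,\T)$ has a solution over $\F$;
\item some $A\in\S_\F(G)$ has a witness $X$ with $AX=0$;
\item some $A\in\S_\F(G)$ has a witness.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:build} shows that (1) implies (2), and (2) clearly implies (3). Given a witness $X$, apply Lemma~\ref{lem:chain} to the probes of each $T\in\T$. This shows that $X$ satisfies the hypotheses of Lemma~\ref{lem:extract}, so (3) implies (1).
\end{proof}

\begin{example}
Let $H$ be a cycle, and let $\T$ consist of all singletons. This pair is admissible. A solution is a matrix in $\S_\F(H)$ with zero diagonal whose kernel contains a vector with no zero entries.

If the cycle is odd, the determinant of any matrix in $\S_\F(H)$ with zero diagonal is twice the product of the edge entries. So there is no solution, and $G(H,\T)\in\GG$. If the cycle is even, give its edges the weights $1$ and $-1$ alternately. The all-ones vector is then in the kernel, so $G(H,\T)\notin\GGSAP$.
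\end{example}

\section{Matroids}\label{sec:matroids}

Let $\M$ be a simple matroid of rank three on a set $E$. Each three-element subset of $E$ is either a basis or a circuit, and each pair of elements lies in a basis. The matroid is \emph{representable} over $\F$ if there are vectors $p_e\in\F^3$, $e\in E$, such that three of them are linearly independent exactly when their indices form a basis. We use two known results.

\begin{theorem}[Mn\"ev \cite{Mnev}; Kim, de Mesmay and Miltzow \cite{KMM}]\label{thm:mnev}
Deciding whether a matroid of rank three, given by its list of bases, is representable over $\R$ is $\exists\R$-complete.
\end{theorem}

\begin{theorem}[Mac Lane \cite{Mac}]\label{thm:maclane}
For every finite extension $\mathbb{K}$ of $\Q$ there is a matroid of rank three that is representable over $\mathbb{K}$, and is representable over a subfield $\F$ of $\C$ only if $\F$ contains a copy of $\mathbb{K}$.
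\end{theorem}

Deleting loops and parallel copies does not affect representability, so in both theorems we may assume that the matroids are simple.

We now turn $\M$ into an admissible pair of bounded degree. An \emph{occurrence} of $e\in E$ is a pair $(e,\tau)$, where $\tau$ is a three-element subset of $E$ containing $e$. Let $k=3\binom{|E|}{3}$ be the total number of occurrences. Put $L=\{1,2,\ldots,5k\}$, and identify the occurrences with the multiples of $5$ in $L$. The remaining elements of $L$ are called \emph{auxiliary}. Let $\D$ consist of the following subsets of $L$:
\begin{itemize}
\item[(D1)] all four-element sets $D$ with $\max D-\min D\le4$;
\item[(D2)] for each $e\in E$, all pairs of consecutive occurrences of $e$, in the order inherited from $L$;
\item[(D3)] for each three-element circuit $\tau$, the set $\{(e,\tau):e\in\tau\}$.
\end{itemize}
Let $\B$ consist of the sets $\{(e,\tau):e\in\tau\}$, where $\tau$ is a basis.

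Let $H_\M$ be the bipartite graph with parts $L$ and $\D$ in which $i$ is adjacent to $D$ when $i\in D$. It is connected because of (D1). Let $\T_\M$ consist of the sets in $\B$ and all the sets $N_{H_\M}(v)\setminus\{u\}$ with $u$ adjacent to $v$. Then $(H_\M,\T_\M)$ is admissible, and we define
\[G_\M=G(H_\M,\T_\M).\]

\begin{lemma}\label{lem:matroid}
The pair $(H_\M,\T_\M)$ has a solution over $\F$ if and only if $\M$ is representable over $\F$.
\end{lemma}

\begin{proof}
A matrix in $\S_\F(H_\M)$ with zero diagonal has the form
\[Y=\begin{bmatrix}0&M\\M\trans&0\end{bmatrix},\]
where the column of $M$ indexed by $D\in\D$ has support exactly $D$. We have $\col Y=\col M\oplus\col M\trans$, and each set in $\T_\M$ is contained in $L$ or in $\D$.

Suppose first that $Y$ is a solution. Let $y_i$ be the image of $e_i$ in $\F^L/\col M$. For each $D\in\D$, the vectors $y_i$ with $i\in D$ satisfy a linear relation in which all coefficients are nonzero. By (D1), each $y_{i+3}$ lies in the span of $y_i,y_{i+1},y_{i+2}$, so the quotient space has dimension at most three.

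By (D2), the vectors of all occurrences of an element $e$ are nonzero scalar multiples of one vector $p_e$. By (D3), the three-element circuits of $\M$ give dependent triples. Since $Y$ avoids the sets in $\B$, the bases give independent triples. Hence the vectors $p_e$ represent $\M$.

Conversely, let the vectors $p_e\in\F^3$ represent $\M$. Put $y_i=p_e$ when $i$ is an occurrence of $e$. Choose the vectors $y_i$ for auxiliary $i$ one at a time, each outside all subspaces spanned by at most two of the vectors already defined. This is possible because $\F$ is infinite. Any three of the $y_i$ are then independent, provided that at most one of their indices is an occurrence.

A set in (D1) contains at most one multiple of $5$, so it indexes a minimal dependent family of vectors. The same is true of the sets in (D2) and (D3). Let the column of $M$ indexed by $D$ hold the coefficients of the linear relation on $D$. Its support is exactly $D$.

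Every vector in $\col M$ is a linear relation among the $y_i$. The members of $\T_\M$ contained in $L$ are proper subsets of members of $\D$ or belong to $\B$, so they index independent families. Hence $Y$ avoids them.

Every other member of $\T_\M$ has the form $T=N_{H_\M}(i)\setminus\{D_0\}$ with $i\in D_0$. Let $\varphi\in\F^L$ be such that $M\trans\varphi$ is supported on $T$. This says that $\varphi$ is orthogonal to column $D_0$ of $M$ and to every column $D$ with $i\notin D$. We must show that $M\trans\varphi=0$.

Any four consecutive elements of $L\setminus\{i\}$ form a set in (D1). In particular, the first three of them index a basis of $\F^3$. Let $\ell$ be the linear functional on $\F^3$ with $\ell(y_j)=\varphi_j$ for these three indices $j$, and put $\psi_j=\varphi_j-\ell(y_j)$ for all $j\in L$. The vector $(\ell(y_j))_{j\in L}$ is orthogonal to all columns of $M$, so $M\trans\psi=M\trans\varphi$.

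Now $\psi$ vanishes at the first three elements of $L\setminus\{i\}$. The columns indexed by four consecutive elements of $L\setminus\{i\}$ show, by induction, that $\psi$ vanishes on all of $L\setminus\{i\}$. Column $D_0$ then gives $\psi_i=0$. Thus $M\trans\varphi=0$, and $Y$ is a solution.
\end{proof}

\begin{theorem}\label{thm:univ}
The graph $G_\M$ can be constructed from $\M$ in polynomial time. Its complement is bipartite and has maximum degree at most $2600$. For every subfield $\F$ of $\C$ the following hold.
\begin{enumerate}
\item If $\M$ is not representable over $\F$, then no matrix in $\S_\F(G_\M)$ has a witness.
\item If $\M$ is representable over $\F$, then some $A\in\S_\F(G_\M)$ has a witness $X$ with $AX=0$. For $\F\subseteq\R$ we can take $A$ to be positive semidefinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (2) follow from Theorem~\ref{thm:equiv} and Lemmas~\ref{lem:build} and~\ref{lem:matroid}. The construction clearly takes polynomial time.

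One part of the complement consists of $L\times\{1,2\}$ and the probes of the sets $T\subseteq\D$. The other consists of $\D\times\{1,2\}$ and the probes of the sets $T\subseteq L$.

It remains to bound the degrees. An element of $L$ lies in at most $16$ sets from (D1), two from (D2) and one from (D3). So in $H_\M$ the degrees are at most $19$ on $L$ and at most $4$ on $\D$. A vertex $D\in\D$ lies in at most $4\cdot18$ members of $\T_\M$, each of size at most $18$. Hence $(D,\alpha)$ has at most $8+72\cdot36=2600$ non-neighbours. A vertex $i\in L$ lies in at most $19\cdot3+1$ members of $\T_\M$, each of size at most $3$. Hence $(i,\alpha)$ has at most $38+58\cdot6=386$ non-neighbours. A probe has at most $36$.
\end{proof}

We have not tried to optimise the constant. We can now prove the main result.

\begin{theorem}\label{thm:main}
Membership in each of $\GG$, $\GGSMP$ and $\GGSAP$ is $\forall\R$-complete. Membership in any class $\mathcal C$ with $\GG\subseteq\mathcal C\subseteq\GGSAP$ is $\forall\R$-hard. Both statements remain true for graphs whose complement is bipartite and has maximum degree at most $2600$.
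\end{theorem}

\begin{proof}
A graph $G$ lies outside $\GG$ if and only if there are $A\in\S(G)$ and a witness $X$ for $A$. This is a system of polynomial equations and inequalities of size polynomial in the order of $G$. For $\GGSAP$ we add the equation $AX=0$. For $\GGSMP$ we add the trace conditions, using new variables for the entries of the powers of $A$. So all three problems lie in $\forall\R$.

Apply Theorem~\ref{thm:univ} with $\F=\R$. If $\M$ is not representable over $\R$, then $G_\M\in\GG\subseteq\mathcal C$. If it is representable, then $G_\M\notin\GGSAP$, so $G_\M\notin\mathcal C$. Hardness now follows from Theorem~\ref{thm:mnev}.
\end{proof}

By Theorem~\ref{thm:univ}(2), the same proof shows that it is $\forall\R$-complete to decide whether every positive semidefinite matrix in $\S(G)$ has the SAP.

\section{Further consequences}\label{sec:further}

A successful run of forcing rules is a proof of membership that has polynomial length and can be checked in polynomial time. A barbell partition is such a proof of non-membership. We call proofs of this kind \emph{short certificates}.

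\begin{corollary}\label{cor:cert}
Let $\mathcal C$ be one of $\GG$, $\GGSMP$ and $\GGSAP$.
\begin{enumerate}
\item If some system of short certificates proves membership for all graphs in $\mathcal C$, then ${\rm NP}={\rm coNP}=\exists\R$.
\item If some system of short certificates proves non-membership for all graphs outside $\mathcal C$, then ${\rm NP}=\exists\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), Theorem~\ref{thm:main} gives ${\rm coNP}\subseteq\forall\R\subseteq{\rm NP}$. Taking complements gives ${\rm NP}\subseteq\exists\R\subseteq{\rm coNP}$, so all four classes coincide. In case (2), Theorem~\ref{thm:main} gives $\exists\R\subseteq{\rm NP}$.
\end{proof}

The forcing rules in \cite{Lin} and \cite[Section 3]{LOS} use the fact that certain determinants are nonzero multiples of monomials in the edge entries. They are therefore valid for complex symmetric matrices too. The matrices obtained in \cite{LOS} from barbell partitions and from regular graphs can be taken to be rational. The next result shows that no method with either feature can be complete, however long it is allowed to run.

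\begin{corollary}\label{cor:field}
\begin{enumerate}
\item There is a graph $G\in\GG$ such that some $A\in\S_\C(G)$ has a witness $X$ with $AX=0$.
\item For every finite extension $\mathbb K\subseteq\R$ of $\Q$ there is a graph $G\notin\GGSAP$ with the following property: if $A\in\S(G)$ lacks the SSP, then the field generated by the entries of $A$ contains a copy of $\mathbb K$.
\end{enumerate}
In particular, there is a graph $G\notin\GGSAP$ such that every rational matrix in $\S(G)$ has the SSP.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:univ} to the matroids of Theorem~\ref{thm:maclane}. For (1) use the field $\Q(\sqrt{-1})$, which has no copy in $\R$. For (2) use $\mathbb K$, and let $\F$ be the field generated by the entries of $A$. For the last statement take $\mathbb K=\Q(\sqrt2)$.
\end{proof}

The graphs $G_\M$ are nearly complete. Attaching a long path shows that a small number of edges does not by itself make the problem easier.

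\begin{theorem}\label{thm:tail}
Fix a rational number $\varepsilon>0$. Membership in each of $\GG$, $\GGSMP$ and $\GGSAP$ is $\forall\R$-complete for connected graphs with $n$ vertices and at most $n+n^\varepsilon$ edges.
\end{theorem}

\begin{proof}
Let $G=G_\M$ have $g$ vertices, and put $N=g^{\lceil2/\varepsilon\rceil}$. Form $G^+$ by adding a path $p_1,\ldots,p_{N+1}$ and joining its last vertex $u=p_{N+1}$ to every vertex of $G$. The number of edges of $G^+$ exceeds the number of its vertices by at most $g^2\le N^\varepsilon$. It suffices to show that $G^+\notin\GGSAP$ if $\M$ is representable over $\R$, and that $G^+\in\GG$ otherwise.

Suppose that $\M$ is representable. The matrix $X$ of Lemma~\ref{lem:build} has zero row sums. Extend $A$ by ones on the new edges, and extend $X$ by zeros. We still have $AX=0$, so $G^+\notin\GGSAP$.

Conversely, let $X$ be a witness for some $A\in\S(G^+)$. We first show that $X$ vanishes on all pairs of vertices of the path, as in \cite[Section 3]{LOS}. There are polynomials $f_i$ of degree $i$, for $0\le i\le N$, with $e_{p_{i+1}}=f_i(A)e_{p_1}$. Define $\lambda(f)=e_{p_1}\trans Xf(A)e_{p_1}$. The $(p_{i+1},p_{j+1})$ entry of $X$ is $\lambda(f_if_j)$. So $\lambda$ vanishes on the polynomials $f_i^2$ and $f_if_{i+1}$, whose degrees take all the values $0,\ldots,2N$. It therefore vanishes on every product $f_if_j$.

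All non-neighbours of $u$ lie on the path, so $Xe_u=0$. Hence every vector of $\col X$ vanishes at $u$. For $x\in\col X$, let $x'$ denote the restriction of $x$ to $V(G)$. We claim that
\begin{equation}\label{eq:tail}
x'=0\quad\text{implies}\quad x=0.
\end{equation}
If $x'=0$ and $x\neq0$, let $j\le N$ be the largest index with $x_{p_j}\neq0$. Then $A^{N+1-j}x$ is nonzero at $u$. This is impossible, because $\col X$ is invariant under $A$.

For a probe $z$, the vector $Ae_z$ vanishes at $p_1,\ldots,p_N$, so \eqref{eq:orth} involves only $x'$. We may therefore repeat the proof of Lemma~\ref{lem:chain} with $x'$ in place of $x$, using \eqref{eq:tail} to conclude at each step that the column of the next probe is zero. This shows that the principal submatrix $X'$ of $X$ on $V(G)$ satisfies conditions (1)--(3) of Lemma~\ref{lem:extract}.

Finally, $X'\neq0$. Otherwise \eqref{eq:tail} would show that the columns of $X$ indexed by $V(G)$ are zero, and then, by symmetry and \eqref{eq:tail} again, that $X=0$. By Lemmas~\ref{lem:extract} and~\ref{lem:matroid}, $\M$ is representable over $\R$.
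\end{proof}

Our construction also determines the complexity of the main known obstruction. A \emph{barbell partition} of $G$ is given by two disjoint nonempty sets $W_1,W_2\subseteq V(G)$ with no edges between them, such that no vertex outside $W_1\cup W_2$ has exactly one neighbour in $W_1$ or exactly one neighbour in $W_2$. Let $x_i$ be the indicator vector of $W_i$. By the proof of \cite[Lemma 2.5]{LOS}, the matrix $x_1x_2\trans+x_2x_1\trans$ is then a witness for some matrix in $\S(G)$.

\begin{theorem}
Deciding whether a graph has a barbell partition is {\rm NP}-complete.
\end{theorem}

\begin{proof}
The problem is clearly in NP. We reduce from the satisfiability of a formula in conjunctive normal form. Let $L$ and $R$ be two copies of the set of literals. Let $H$ be the bipartite graph that joins $a\in L$ to $b\in R$ unless $b$ is the negation of $a$. Let $\T$ consist of the sets $L\setminus C$ for all clauses $C$, and the sets $R\setminus\{\xi,\neg\xi\}$ for all variables $\xi$. Put $G=G(H,\T)$.

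Given a satisfying assignment, let $W_1\subseteq L\times\{1,2\}$ and $W_2\subseteq R\times\{1,2\}$ consist of both copies of each true literal. There are no edges between $W_1$ and $W_2$. Any other vertex of $V(H)\times\{1,2\}$ has an even number of neighbours in each $W_i$. Every set in $\T$ omits a true literal of $L$ and a true literal of $R$, so every probe has at least two neighbours in each $W_i$. Thus $G$ has a barbell partition.

Conversely, let $W_1,W_2$ give a barbell partition. The column space of the associated witness contains $x_1$ and $x_2$. By Lemma~\ref{lem:chain}, neither $W_i$ contains a probe, and neither is contained in $T\times\{1,2\}$ for any $T\in\T$. Since there are no edges between $W_1$ and $W_2$, we may assume that they project to sets $S_1\subseteq L$ and $S_2\subseteq R$, with no literal of $S_1$ having its negation in $S_2$.

Then $S_1$ meets every clause, and $S_2$ contains at least one literal of every variable. For each variable choose a literal from $S_2$ and make it true. All the literals in $S_1$ become true, so the formula is satisfied.
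\end{proof}

The graphs in Theorems~\ref{thm:main} and~\ref{thm:tail} contain large cliques, and our method needs them. We have not settled the problem for graphs of bounded degree or for planar graphs. For those families a structural description of $\GG$ may still exist.

\end{document}
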